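\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fset}{\mathbb{F}}
\newcommand{\od}{\overline{\xi}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\linspan}{span}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{{\bf The Local Orthogonality Dimension of Kneser Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
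\maketitle

\begin{abstract}
The local orthogonality dimension of a graph over a field $\Fset$ is the least $\ell$ for which its vertices can be assigned non-self-orthogonal vectors over $\Fset$, orthogonal along the edges, so that every closed neighborhood spans a space of dimension at most $\ell$. Attias and Haviv proved that a topological lower bound of $t$ on the chromatic number gives a lower bound of $\lceil t/2 \rceil+1$ on this parameter.

We show that for the topological bound of Dol'nikov, the factor of two need not be lost. Over every field, the local orthogonality dimension of the disjointness graph of a set system is at least the $2$-colorability defect of the system. The bound is new even for the local chromatic number. It implies that for all $n \geq 2k$, the local chromatic number of the Kneser graph $K(n,k)$ and its local orthogonality dimension over every field are exactly $n-2k+2$. For the local chromatic number, this was known when $k \leq 3$ or $n \leq 2k+2$.
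\end{abstract}

\section{Introduction}

This paper concerns lower bounds on two local relaxations of the chromatic number. We first recall these parameters and what is known about them, and then state our results.

\paragraph*{Local chromatic number \& local orthogonality dimension.}
The {\em local chromatic number} $\chi_l(G)$ of a graph $G$, due to Erd\H{o}s et al.~\cite{ErdosLocal}, is the least $\ell$ such that some proper coloring of $G$, with any number of colors, uses at most $\ell$ colors on each closed neighborhood.

Attias and Haviv~\cite{AH} proposed a linear-algebraic counterpart, based on the orthogonal representations of Lov\'asz~\cite{Lovasz79}. An {\em orthogonal representation} of $G$ over a field $\Fset$ consists of vectors $u_v \in \Fset^m$, one for each vertex $v$, where $\langle u_v,u_v \rangle \neq 0$ for all $v$ and the vectors of adjacent vertices are orthogonal. The inner product is the standard bilinear one, and over $\C$ all that follows holds for the Hermitian one too. The {\em locality} of the representation is the maximum, over the vertices $v$, of the dimension spanned by the vectors of $v$ and its neighbors. The {\em local orthogonality dimension} $\od_l(G,\Fset)$ is the minimum locality of such a representation, with no restriction on $m$. Replacing colors by standard basis vectors shows that
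\begin{equation}\label{eq:chain}
\od_l(G,\Fset) \leq \chi_l(G) \leq \chi(G).
\end{equation}

\paragraph*{Topological lower bounds.}
The {\em Kneser graph} $K(n,k)$ has the $k$-subsets of $[n]$ as vertices, and its edges join disjoint sets. Lov\'asz~\cite{LovaszKneser} used the Borsuk--Ulam theorem to show that $\chi(K(n,k)) = n-2k+2$ for $n \geq 2k$, and his method grew into a hierarchy of lower bounds on the chromatic number (see~\cite{MZ}). As in~\cite{AH}, call $G$ {\em topologically $t$-chromatic} if $t \leq \mathrm{Xind}(\Hom(K_2,G))+2$. The right-hand side is the cross-index bound of~\cite{STZ}, whose definition we will not need. The following theorem extends results of Simonyi and Tardos~\cite{ST} and of Simonyi, Tardif, and Zsb\'an~\cite{STZ} on the local chromatic number.

\begin{theorem}[\cite{AH}]\label{thm:AH}
If $G$ has an edge and is topologically $t$-chromatic, then $\od_l(G,\Fset) \geq \lceil t/2 \rceil+1$ over every field $\Fset$.
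\end{theorem}
\noindent
Under this hypothesis the bound is optimal. It is attained, for odd $t=n-2k+2 \geq 3$ and sufficiently large $k$, by the Schrijver graph $S(n,k)$, the subgraph of $K(n,k)$ induced by the sets with no two cyclically consecutive elements~\cite{ST}. A better bound must therefore use more about the reason for which the chromatic number is large. Simonyi, Tardos, and Vre\'cica~\cite{STV} obtained such a bound for {\em strongly} topologically $t$-chromatic graphs (see Section~\ref{sec:strong}), which include the $t$-chromatic Kneser and Schrijver graphs. They showed that for $t \geq 3$ these satisfy $\chi_l(G) \geq \lfloor t/2 \rfloor+2$, a gain of one for even $t$.

\paragraph*{Kneser graphs \& colorability defect.}
For a family $\calF$ of nonempty subsets of $[n]$, let $K(\calF)$ be the graph on $\calF$ in which disjoint sets are adjacent. Every graph has this form. The {\em $2$-colorability defect} of $\calF$ is
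\[ \cd_2(\calF) = \min \big\{ n-|S \cup T| ~\big|~ S,T \subseteq [n] \mbox{ are disjoint, and neither contains a member of } \calF \big\}. \]
Dol'nikov~\cite{Dolnikov} proved that $\chi(K(\calF)) \geq \cd_2(\calF)$. This contains Lov\'asz's lower bound, since the family of all $k$-subsets of $[n]$ has defect $n-2k+2$. The defect also bounds from below the total dimension of an orthogonal representation, as was shown by Haviv~\cite{Haviv19} over $\R$ and by Alishahi and Meunier~\cite{AM} over every field. For the local parameters, the graph $K(\calF)$ is topologically $\cd_2(\calF)$-chromatic (see~\cite[Section~2]{AHM}), so Theorem~\ref{thm:AH} gives the bound $\lceil \cd_2(\calF)/2 \rceil+1$.

For the Kneser graphs themselves, the best general bound that we are aware of is
\begin{equation}\label{eq:known}
\chi_l(K(n,k)) \geq \max \big( \lfloor t/2 \rfloor+2,~ t-k+1 \big), \qquad \mbox{where } t=n-2k+2 \geq 3.
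\end{equation}
The first term is from~\cite{STV}, and the second holds because a neighborhood induces a copy of $K(n-k,k)$ (see~\cite{ST}). The equality $\chi_l(K(n,k))=t$ was known for $t \leq 4$~\cite{STV}, for $k \leq 2$~\cite{ST} (see also~\cite{DMM}), and for $k=3$~\cite{AH}. It was also proved in~\cite{AH} that $\od_l(K(n,2),\R)=n-2$.

\subsection{Our Contribution}

Our main result says that Dol'nikov's bound holds for the local orthogonality dimension with no loss.

\begin{theorem}\label{thm:main}
For every family $\calF$ of nonempty subsets of $[n]$ and for every field $\Fset$,
\[ \od_l(K(\calF),\Fset) \geq \cd_2(\calF). \]
\end{theorem}
\noindent
Thus, when the topological bound $t$ is supplied by the colorability defect, the value $\lceil t/2 \rceil+1$ in Theorem~\ref{thm:AH} can be replaced by $t$. Whenever Dol'nikov's inequality is tight, the three parameters in~\eqref{eq:chain} coincide. In particular, we close the gap left by~\eqref{eq:known}.

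\begin{corollary}\label{cor:kneser}
For all positive integers $n \geq 2k$ and for every field $\Fset$,
\[ \od_l(K(n,k),\Fset) = \chi_l(K(n,k)) = n-2k+2. \]
\end{corollary}

We derive Theorem~\ref{thm:main} from a stronger statement, proved in Section~\ref{sec:defect}. Given an orthogonal representation $(u_A)_{A \in \calF}$ of $K(\calF)$ and a set $U \subseteq [n]$, write
\[ V_U = \linspan \big( \{ u_A \mid A \in \calF,~ A \subseteq U \} \big). \]

\begin{theorem}\label{thm:pair}
Let $\calF$ be a family of nonempty subsets of $[n]$, and let $q$ be an integer with $1 \leq q \leq \cd_2(\calF)$. For every orthogonal representation of $K(\calF)$ over any field, there exist $U,W \subseteq [n]$ such that
\[ |U \cap W| \leq q, \qquad \dim V_U \geq q, \qquad \dim V_W \geq q. \]
\end{theorem}
\noindent
The closest earlier result is Chen's alternative Kneser coloring lemma~\cite{Chen}, which was extended to set systems with $\chi(K(\calF))=\cd_2(\calF)$ by Alishahi, Hajiabolhassan, and Meunier~\cite{AHM}. For a coloring of $K(n,k)$ with exactly $q=n-2k+2$ colors, Chen's lemma yields sets $U$ and $W$ as above, along with further structure. Theorem~\ref{thm:pair} places no limit on the number of colors or on the ambient dimension, which is what the local parameters require.

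Let us outline the proof. If Theorem~\ref{thm:pair} fails, then $(U,W) \mapsto (V_U,V_W)$ takes the pairs of sets with $|U \cap W| \leq q$ to pairs of subspaces of which one has dimension below $q$. The orthogonal pairs of this kind map symmetrically to a complex of dimension at most $2q-2$ with a free involution. A contradiction of Borsuk--Ulam type thus needs a sphere of dimension $2q-1$, whereas the usual argument with disjoint sets supplies only dimension $q-1$. This is the factor of two in Theorem~\ref{thm:AH}. To recover it, we let $U$ and $W$ overlap in up to $q$ elements and also miss up to $q-s$ elements, for a parameter $s$. These pairs form a complex with no reduced homology below dimension $2q-s$. Their images need not be orthogonal, but we show that the non-orthogonal pairs matter only when both subspaces have dimension at least $s$, and that those contribute no relative homology from dimension $2q-s$ on. Lowering $s$ from $q$ to $1$ then gains one dimension at each step.

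Finally, in Section~\ref{sec:strong}, we observe that the argument of~\cite{STV} carries over from colors to subspaces.

\begin{theorem}\label{thm:strong}
If $G$ is strongly topologically $t$-chromatic for some $t \geq 3$, then $\od_l(G,\Fset) \geq \lfloor t/2 \rfloor+2$ over every field $\Fset$.
\end{theorem}
\noindent
By~\eqref{eq:chain} and the colorings of~\cite{ST} (see~\cite[Section~3]{STV}), equality holds for $S(n,k)$ whenever $k$ is sufficiently large in terms of $t=n-2k+2$. Over every field, then, the local orthogonality dimension of these Schrijver graphs is about half that of the Kneser graphs containing them.

\section{Topological Tools}\label{sec:tools}

In this section we collect the standard facts used in the proof. All complexes and posets are finite. Chains and homology have coefficients in $\Z_2$, whatever the field $\Fset$ is. We write $C_i(K)$ for the $i$-chains of a simplicial or cubical complex $K$, and we augment by $C_{-1}(K)=\Z_2$, so that $\partial v=1$ for each vertex $v$. Reduced homology is denoted by $\rH_i$. In particular, $\rH_{-1}(K) \neq 0$ exactly when $K$ is empty.

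A poset is identified with its order complex, whose simplices are its totally ordered subsets. If $Q$ is a subposet of $P$ and $x \in P$, we put $Q_{\leq x} = \{ y \in Q \mid y \leq x \}$, and we define $Q_{\geq x}$, $Q_{<x}$, and $Q_{>x}$ likewise. The following facts can be found in~\cite{Bjorner}. The second is Quillen's fiber lemma~\cite{Quillen}.
\begin{itemize}
\item[(T1)] Order-preserving maps $f,g: Q \to R$ with $f(x) \leq g(x)$ for all $x$ are homotopic. In particular, if $f:Q \to Q$ is order-preserving and $f(x) \geq x$ for all $x$, then $Q$ is homotopy equivalent to $f(Q)$.
\item[(T2)] An order-preserving map $f:Q \to R$ is a homotopy equivalence if $f^{-1}(R_{\leq y})$ is contractible for all $y \in R$, or if $f^{-1}(R_{\geq y})$ is contractible for all $y \in R$.
\item[(T3)] The join of two complexes satisfies $\rH_j(K * L) \cong \bigoplus_{a+b=j-1} \rH_a(K) \otimes \rH_b(L)$.
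\end{itemize}

We use the Borsuk--Ulam theorem in its well-known chain form (see, e.g.,~\cite{Ziegler,HSSZ}). The chains in the next definition play the role of the hemispheres of a sphere.

\begin{definition}\label{def:ladder}
Let $K$ be a complex with an automorphism $\tau$ such that $\tau^2$ is the identity. A {\em ladder of height $m$} in $K$ is a sequence of chains $c_i \in C_i(K)$, $0 \leq i \leq m$, such that $\partial c_0=1$ and $\partial c_i = (1+\tau)c_{i-1}$ for $1 \leq i \leq m$.
\end{definition}
\noindent
We call a chain map {\em equivariant} if it commutes with $\tau$ and is the identity on $C_{-1}$. Such a map takes ladders to ladders.

\begin{lemma}\label{lem:BU}
If $\tau$ maps no nonempty face of $K$ to itself and $K$ has a ladder of height $m$, then $\dim K \geq m$.
\end{lemma}

\begin{proof}
Suppose that $\dim K<m$, so $c_m=0$. We find chains $b_i \in C_i(K)$ with $c_i = (1+\tau)b_i+\partial b_{i+1}$ for $i=m,\ldots,0$, starting from $b_m=b_{m+1}=0$. If the equation holds for some $i \geq 1$, then applying $\partial$ gives $(1+\tau)(c_{i-1}+\partial b_i)=0$. The faces come in orbits of size two, so $c_{i-1}+\partial b_i = (1+\tau)b_{i-1}$ for some $b_{i-1}$, which is the equation for $i-1$. The equation for $i=0$ gives $\partial c_0=0$, a contradiction.
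\end{proof}

\section{Pairs of Subspaces}\label{sec:subspaces}

In this section we prove the linear-algebraic half of Theorem~\ref{thm:pair}. We define a nested sequence of posets of pairs of subspaces, and show in Proposition~\ref{prop:no_ladder} that it supports no ladder of a certain kind.

Fix an integer $q \geq 1$ and a finite set $\Omega \subseteq \Fset^m$ of non-self-orthogonal vectors, and let $E=\linspan(\Omega)$. A {\em flat} is a subspace spanned by a subset of $\Omega$. There are finitely many flats, the zero subspace is one of them, and a sum of flats is a flat. For flats $X$ and $Y$, let
\[ X \ominus Y = \linspan \big( \{ u \in \Omega \cap X \mid u \perp Y \} \big). \]
This is the largest flat that lies in $X$ and is orthogonal to $Y$.

\begin{definition}\label{def:posets}
For a pair $x=(X,Y)$ of flats, put $\mu(x)=\min(\dim X,\dim Y)$. Let $\calP$ be the poset of all pairs of flats with $\mu(x) \leq q-1$, ordered by inclusion in both coordinates. A pair $(X,Y)$ is {\em separated} if $X \ominus Y \neq 0$ or $Y \ominus X \neq 0$. Define
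\begin{align*}
\calO &= \{ (X,Y) \in \calP \mid X \perp Y,~ (X,Y) \neq (0,0) \},\\
\calS &= \{ x \in \calP \mid x \mbox{ is separated} \},\\
\calD_s &= \calS \cup \{ x \in \calP \mid \mu(x) \geq s \} \qquad \mbox{for } 1 \leq s \leq q.
\end{align*}
\end{definition}
\noindent
We have $\calO \subseteq \calS = \calD_q \subseteq \calD_{q-1} \subseteq \cdots \subseteq \calD_1$, and all these posets are invariant under the involution $\tau(X,Y)=(Y,X)$. A separated pair satisfies $X \neq Y$, because a vector of $\Omega$ that is orthogonal to a subspace cannot lie in it.

It will be useful to merge all the large flats into one. Let $\widehat{X}=X$ if $\dim X<q$ and $\widehat{X}=E$ otherwise, and define
\[ \kappa(X,Y) = (\widehat{X},\widehat{Y}), \qquad h(X,Y) = \min(\dim X,q)+\min(\dim Y,q). \]
The map $\kappa:\calP \to \calP$ is order-preserving, commutes with $\tau$, and satisfies $\kappa(x) \geq x$. The function $h$ is at most $2q-1$ on $\calP$ and is strictly increasing on $\kappa(\calP)$.

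\subsection{The Pairs Below a Given Pair}

\begin{lemma}\label{lem:below}
For every $x \in \calP$ and every $i \geq \mu(x)$, it holds that $\rH_i(\calS_{\leq x})=0$.
\end{lemma}

\begin{proof}
Write $x=(X,Y)$ and $\mu=\mu(x)$, and assume by symmetry that $\dim Y=\mu$. If $x$ is separated, then $\calS_{\leq x}$ has a greatest element and is contractible. If $x=(0,0)$, then $\calS_{\leq x}$ is empty and the claim holds. So assume that neither is the case. Then $X$ and $Y$ are both nonzero, and $X \ominus Y=0$.

We first show that the inclusion $\calO_{\leq x} \subseteq \calS_{\leq x}$ is a homotopy equivalence. By (T2), it suffices to show that $\calO_{\leq y}$ is contractible for each $y=(X_0,Y_0) \in \calS$. Suppose, by symmetry, that $N = X_0 \ominus Y_0$ is nonzero. The comparisons
\[ (X',Y') \leq (X'+N,Y') \geq (N,0) \]
take place in $\calO_{\leq y}$, so by (T1) its identity map is homotopic to a constant map.

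Next, let $\calO_1$ and $\calO_2$ consist of the pairs $(X',Y') \in \calO_{\leq x}$ with $X' \neq 0$ and with $Y' \neq 0$, respectively. Every simplex of $\calO_{\leq x}$ lies in one of them, as its least element does. The comparisons $(X',Y') \geq (X',0) \leq (X,0)$ show that $\calO_1$ is contractible, and the same holds for $\calO_2$. By the Mayer--Vietoris sequence,
\[ \rH_i(\calO_{\leq x}) \cong \rH_{i-1}(\calO_1 \cap \calO_2). \]

Finally, let $R$ be the poset of nonzero flats $Y' \subseteq Y$ with $X \ominus Y' \neq 0$, and let $\pi: \calO_1 \cap \calO_2 \to R$ be the projection to the second coordinate. For $Y_0 \in R$, the comparisons
\[ (X',Y') \geq (X',Y_0) \leq (X \ominus Y_0,Y_0) \]
show that $\pi^{-1}(R_{\geq Y_0})$ is contractible, so $\pi$ is a homotopy equivalence by (T2). Since $Y \notin R$, the flats of $R$ have dimensions between $1$ and $\mu-1$. Hence the order complex of $R$ has dimension at most $\mu-2$, and $\rH_{i-1}(R)=0$ for all $i \geq \mu$.
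\end{proof}

\begin{corollary}\label{cor:below}
For every $x \in \calP$, every $1 \leq s \leq q$, and every $i \geq s-1$, it holds that $\rH_i((\calD_s)_{\leq x})=0$.
\end{corollary}

\begin{proof}
If $\mu(x) \geq s$, then $x$ is the greatest element of $(\calD_s)_{\leq x}$. Otherwise $(\calD_s)_{\leq x} = \calS_{\leq x}$ and $i \geq \mu(x)$, so Lemma~\ref{lem:below} applies.
\end{proof}

\subsection{Removing the Non-separated Pairs}

\begin{lemma}\label{lem:relative}
For every $1 \leq s \leq q$ and every $i \geq 2q-s$, it holds that $H_i(\calD_s,\calS)=0$.
\end{lemma}

\begin{proof}
Add the pairs $(X,Y) \in \calD_s \setminus \calS$ to $\calS$ one at a time, in non-increasing order of $\dim X+\dim Y$. By the long exact sequence of a triple, it suffices to show that $H_i(Q \cup \{x\},Q)=0$ for $i \geq 2q-s$, where $Q$ is the current poset and $x$ is the next pair. Put $\mu=\mu(x)$, so $s \leq \mu \leq q-1$.

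Every element of $\calP_{>x}$ belongs to $\calD_s$ and is already present, whereas no non-separated pair below $x$ has been added. So $Q_{>x}=\calP_{>x}$ and $Q_{<x}=\calS_{\leq x}$. Adding $x$ attaches a cone over the join of these two posets, and excision gives
\begin{equation}\label{eq:link}
H_i(Q \cup \{x\},Q) \cong \rH_{i-1}(\calS_{\leq x} * \calP_{>x}).
\end{equation}

By (T1), $\calP_{>x}$ is homotopy equivalent to $\kappa(\calP_{>x}) \subseteq \calP_{>x}$. In a pair strictly above $x$, both flats have dimension at least $\mu$ and one has dimension at least $\mu+1$. As $\mu+1 \leq q$, the values of $h$ on $\kappa(\calP_{>x})$ lie between $2\mu+1$ and $2q-1$. Since $h$ is strictly increasing there, we get $\rH_b(\calP_{>x})=0$ for $b>2q-2\mu-2$. By Lemma~\ref{lem:below}, $\rH_a(\calS_{\leq x})=0$ for $a>\mu-1$. By (T3), the group in~\eqref{eq:link} can be nonzero only if
\[ i-2 \leq (\mu-1)+(2q-2\mu-2), \]
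that is, only if $i \leq 2q-\mu-1$. This is smaller than $2q-s$.
\end{proof}

For $0 \leq i \leq 2q-1$, put
\[ s_i = \min(q,\,2q-i). \]

\begin{proposition}\label{prop:no_ladder}
There is no ladder $c_0,\ldots,c_{2q-1}$ in $\calD_1$ such that $c_i \in C_i(\calD_{s_i})$ for all $i$.
\end{proposition}

\begin{proof}
Suppose that there is one. Its chains $c_0,\ldots,c_q$ lie in $\calD_q=\calS$. We move the others into $\calS$ in turn, for $i=q+1,\ldots,2q-1$.

Assume that $c_0,\ldots,c_{i-1}$ lie in $\calS$. Then $c_i$ is a relative cycle of $(\calD_{2q-i},\calS)$, so by Lemma~\ref{lem:relative} there is $b \in C_{i+1}(\calD_{2q-i})$ with $c_i+\partial b \in C_i(\calS)$. Replace $c_i$ by $c_i+\partial b$ and, if $i<2q-1$, replace $c_{i+1}$ by $c_{i+1}+(1+\tau)b$. Since $\partial^2=0$ and $(1+\tau)^2=0$, the new sequence is a ladder. Its chain of dimension $i+1$ still lies in $\calD_{2q-i-1}$, which contains $\calD_{2q-i}$.

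We end with a ladder of height $2q-1$ in $\calS$, and $\kappa$ maps it to such a ladder in $\kappa(\calS)$. Every $(X,Y) \in \calS$ satisfies $\widehat{X} \neq \widehat{Y}$. Indeed, either both flats have dimension below $q$ and are distinct, or exactly one of them has dimension below $q$. So $\tau$ fixes no element of $\kappa(\calS)$, and being order-preserving, it maps no nonempty simplex to itself. On the other hand, $h$ is strictly increasing on $\kappa(\calS)$ with values between $1$ and $2q-1$, so $\kappa(\calS)$ has dimension at most $2q-2$. This contradicts Lemma~\ref{lem:BU}.
\end{proof}

\section{Local Orthogonality Dimension and Colorability Defect}\label{sec:defect}

In this section we show that a counterexample to Theorem~\ref{thm:pair} would produce the ladder ruled out by Proposition~\ref{prop:no_ladder}. We first build a ladder from pairs of sets, and then transfer it to pairs of subspaces.

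\subsection{Pairs of Sets}

Identify the pairs $(U,W)$ of subsets of $[n]$ with the vertices of the cube $[0,1]^n \times [0,1]^n$, and let $\tau$ exchange the two factors.

\begin{definition}\label{def:Z}
For $1 \leq s \leq q$, let $Z_s$ be the cubical complex formed by the faces of the cube all of whose vertices $(U,W)$ satisfy
\[ |U \cap W| \leq q \qquad \mbox{and} \qquad n-|U \cup W| \leq q-s. \]
\end{definition}
\noindent
These complexes are invariant under $\tau$, and $Z_q \subseteq Z_{q-1} \subseteq \cdots \subseteq Z_1$.

\begin{lemma}\label{lem:ladder}
There is a ladder $z_0,\ldots,z_{2q-1}$ in $Z_1$ such that $z_i \in C_i(Z_{s_i})$ for all $i$.
\end{lemma}

\begin{proof}
View the cube as a product of $n$ squares. The vertices $00,10,01,11$ of the $j$th square record whether $j$ belongs to $U$ and to $W$. In one square, let $f$ be the $2$-dimensional face, and consider the chains
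\[ p=[10], \qquad g=[10]+[01], \qquad e_1=[10,11]+[01,11], \qquad e_0=[00,10]+[00,01]. \]
These five chains are linearly independent, and $\partial f=e_0+e_1$ and $\partial e_0=\partial e_1=g$. The involution fixes $g,e_0,e_1,f$ and sends $p$ to $p+g$.

For $J \subseteq [n]$ and $I_1,I_0 \subseteq J$, let $w(J,I_1,I_0)$ be the product chain whose $j$th factor is
\[
\begin{cases}
f & \mbox{if } j \in I_1 \cap I_0,\\
e_1 & \mbox{if } j \in I_1 \setminus I_0,\\
e_0 & \mbox{if } j \in I_0 \setminus I_1,\\
g & \mbox{if } j \in J \setminus (I_1 \cup I_0),\\
p & \mbox{if } j \notin J.
\end{cases}
\]
These products are linearly independent. The dimension of $w(J,I_1,I_0)$ is $|I_1|+|I_0|$, and when it is positive,
\begin{equation}\label{eq:boundary}
\partial w(J,I_1,I_0) = \sum_{j \in I_1} w(J,I_1 \setminus \{j\},I_0) + \sum_{j \in I_0} w(J,I_1,I_0 \setminus \{j\}).
\end{equation}
The formula also holds in dimension zero if $J \neq \emptyset$, since $w(J,\emptyset,\emptyset)$ then has an even number of vertices. Moreover, $\tau w(J,I_1,I_0) = \sum_{J' \supseteq J} w(J',I_1,I_0)$.

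Let $M_s$ be spanned by $C_{-1}$ and by the chains $w(J,I_1,I_0)$ with $|I_1| \leq q$ and $|I_0| \leq q-s$. It is closed under $\partial$ and $\tau$. Every vertex $(U,W)$ of a face occurring in $w(J,I_1,I_0)$ satisfies $U \cap W \subseteq I_1$ and $[n] \setminus (U \cup W) \subseteq I_0$. Hence $M_s$ is a subcomplex of the augmented chain complex of $Z_s$.

We claim that $M_s$ has no homology in dimensions below $2q-s$. By~\eqref{eq:boundary}, it splits as a direct sum over the sets $J$. The summand of $J=\emptyset$ consists of one vertex together with $C_{-1}$, and it is exact. For $J \neq \emptyset$, let $\Lambda_a(J)$ be the chain complex with a basis element of degree $|I|$ for each $I \subseteq J$ with $|I| \leq a$, where $\partial I = \sum_{j \in I} (I \setminus \{j\})$. Up to a shift of degrees, this is a truncation of the augmented chain complex of a simplex, so it can have homology only in degree $a$. The summand of $J$ is $\Lambda_q(J) \otimes \Lambda_{q-s}(J)$, and by the K\"unneth formula it can have homology only in degree $2q-s$. This proves the claim.

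Now let $z_0=w(\emptyset,\emptyset,\emptyset) \in M_q$, and suppose that $z_0,\ldots,z_{i-1}$ have been chosen, with $z_{i-1} \in M_{s_{i-1}} \subseteq M_{s_i}$. Then $(1+\tau)z_{i-1}$ is a cycle of $M_{s_i}$ of dimension $i-1<2q-s_i$. By the claim, it equals $\partial z_i$ for some $i$-chain $z_i \in M_{s_i}$.
\end{proof}

\subsection{From Sets to Subspaces}

Consider an orthogonal representation $(u_A)_{A \in \calF}$ of $K(\calF)$, and apply the definitions of Section~\ref{sec:subspaces} to $\Omega = \{ u_A \mid A \in \calF \}$. Every $V_U$ is a flat, and $V_S \perp V_T$ whenever $S$ and $T$ are disjoint. The next lemma is proved by the method of acyclic carriers. The colorability defect takes care of the low-dimensional faces, and Corollary~\ref{cor:below} takes care of the rest.

\begin{lemma}\label{lem:transfer}
Suppose that $q \leq \cd_2(\calF)$, that $n \geq 2q$, and that $(V_U,V_W) \in \calP$ whenever $|U \cap W| \leq q$. Then there is an equivariant chain map $\varphi: C_*(Z_1) \to C_*(\calD_1)$ that maps $C_*(Z_s)$ into $C_*(\calD_s)$ for every $1 \leq s \leq q$.
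\end{lemma}

\begin{proof}
For a nonempty face $\sigma$ of $Z_1$, let $s(\sigma)$ be the largest $s \leq q$ with $\sigma \in Z_s$. Let $(U_\sigma,W_\sigma)$ be the coordinatewise largest vertex of $\sigma$, and put $x_\sigma = (V_{U_\sigma},V_{W_\sigma})$, which lies in $\calP$ by assumption. If $\sigma'$ is a face of $\sigma$, then
\begin{equation}\label{eq:monotone}
s(\sigma') \geq s(\sigma), \qquad U_{\sigma'} \subseteq U_\sigma, \qquad W_{\sigma'} \subseteq W_\sigma.
\end{equation}
No such face $\sigma$ is mapped to itself by $\tau$. Otherwise $U_\sigma=W_\sigma$, and Definition~\ref{def:Z} would give $n-q+1 \leq |U_\sigma| \leq q$, contrary to $n \geq 2q$.

Put $\Gamma_\sigma = (\calD_{s(\sigma)})_{\leq x_\sigma}$. We have $\Gamma_{\tau\sigma}=\tau\Gamma_\sigma$, and by~\eqref{eq:monotone}, $\Gamma_{\sigma'} \subseteq \Gamma_\sigma$ for every face $\sigma'$ of $\sigma$. We construct $\varphi$ so that $\varphi(\sigma)$ is a chain of $\Gamma_\sigma$ for every $\sigma$. This suffices, because $\sigma \in Z_s$ implies $\Gamma_\sigma \subseteq \calD_s$.

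Call $\sigma$ {\em low} if $\dim \sigma \leq s(\sigma)-1$. By~\eqref{eq:monotone}, the low faces form a $\tau$-invariant subcomplex, and it contains all the vertices of $Z_1$.

\medskip\noindent{\em The low faces.}
Let $\calB$ be the poset of pairs $(S,T)$ of disjoint subsets of $[n]$ with $n-|S \cup T| \leq q-1$, ordered by inclusion in both coordinates. For such a pair, $S$ or $T$ contains a member of $\calF$, because $q \leq \cd_2(\calF)$. Hence $\nu(S,T)=(V_S,V_T)$ defines an order-preserving map $\nu:\calB \to \calO$ that commutes with $\tau$. Let
\[ \calB_\sigma = \{ (S,T) \in \calB \mid S \subseteq U_\sigma,~ T \subseteq W_\sigma \}, \]
and note that $\nu(\calB_\sigma) \subseteq \calO_{\leq x_\sigma} \subseteq \Gamma_\sigma$. We claim that
\begin{equation}\label{eq:B}
\rH_i(\calB_\sigma)=0 \qquad \mbox{for all } -1 \leq i \leq s(\sigma)-2.
\end{equation}
Write $U=U_\sigma$, $W=W_\sigma$, and $r = q-(n-|U \cup W|)$, so $r \geq s(\sigma) \geq 1$. By (T1), $\calB_\sigma$ is homotopy equivalent to its image under the map
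\[ (S,T) \mapsto \big( S \cup (U \setminus W),~ T \cup (W \setminus U) \big). \]
A pair in the image is specified by placing each element of $U \cap W$ in $S$, in $T$, or in neither, with at most $r-1$ elements in neither. The image is therefore the poset of nonempty faces of dimension at most $r-1$ of the cube $[-1,1]^{U \cap W}$, with the order reversed. The $(r-1)$-skeleton of a cube has no reduced homology in dimensions up to $r-2$, which proves~\eqref{eq:B}.

We now define an equivariant chain map $\psi$ from the subcomplex of low faces to $\calB$, with $\psi(\sigma)$ a chain of $\calB_\sigma$, by induction on dimension. Start with the identity on $C_{-1}$, and pick one low face $\sigma$ from each orbit of $\tau$. By~\eqref{eq:monotone}, $\psi(\partial\sigma)$ is a cycle of $\calB_\sigma$, and its dimension is $\dim\sigma-1 \leq s(\sigma)-2$. By~\eqref{eq:B}, it is the boundary of a chain of $\calB_\sigma$. Let $\psi(\sigma)$ be such a chain, and put $\psi(\tau\sigma)=\tau\psi(\sigma)$. On the low faces, let $\varphi$ be $\psi$ followed by the chain map induced by $\nu$.

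\medskip\noindent{\em The remaining faces.}
We again use induction on dimension and pick one face $\sigma$ from each orbit. The chain $\varphi(\partial\sigma)$ is already defined. It is a cycle of $\Gamma_\sigma$, and its dimension is $\dim\sigma-1 \geq s(\sigma)-1$. By Corollary~\ref{cor:below}, it is the boundary of a chain of $\Gamma_\sigma$. Let $\varphi(\sigma)$ be such a chain, and put $\varphi(\tau\sigma)=\tau\varphi(\sigma)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:pair} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
We may assume that $n \geq 2q$. Indeed, adding to the ground set elements that belong to no member of $\calF$ does not change $\cd_2(\calF)$, and deleting them from $U$ and $W$ does not change $V_U$ and $V_W$.

If the theorem fails, then $(V_U,V_W) \in \calP$ whenever $|U \cap W| \leq q$. Apply the map $\varphi$ of Lemma~\ref{lem:transfer} to the ladder of Lemma~\ref{lem:ladder}. The chains $c_i=\varphi(z_i)$ form a ladder of height $2q-1$ in $\calD_1$ with $c_i \in C_i(\calD_{s_i})$ for all $i$, contradicting Proposition~\ref{prop:no_ladder}.
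\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $t=\cd_2(\calF)$. The claim is immediate for $t \leq 1$, so assume that $t \geq 2$, and consider any orthogonal representation of $K(\calF)$ over $\Fset$. Theorem~\ref{thm:pair}, with $q=t-1$, gives sets $U$ and $W$ such that $|U \cap W| \leq t-1$ and both $V_U$ and $V_W$ have dimension at least $t-1$.

The sets $[n] \setminus U$ and $U \setminus W$ are disjoint, and they cover all of $[n]$ except $U \cap W$. Since $|U \cap W|<\cd_2(\calF)$, one of them contains a member $A$ of $\calF$. So $A$ is disjoint from $U$ or from $W$, and the span of the vectors of its neighbors contains $V_U$ or $V_W$. The vector $u_A$ is orthogonal to this span and not to itself, so it lies outside the span. Hence the closed neighborhood of $A$ spans a space of dimension at least $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kneser}]
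A set contains no $k$-subset exactly when its size is at most $k-1$, so the family of all $k$-subsets of $[n]$ has defect $n-2k+2$. The coloring $A \mapsto \min(\min A,\, n-2k+2)$ of $K(n,k)$ is proper. The result now follows from Theorem~\ref{thm:main} and~\eqref{eq:chain}.
\end{proof}

\section{Strongly Topologically \texorpdfstring{$t$}{t}-Chromatic Graphs}\label{sec:strong}

In this section we prove Theorem~\ref{thm:strong}, following the approach of~\cite{STV}. Let $\Hom(K_2,G)$ be the poset of pairs $(A,B)$ of nonempty vertex sets of $G$ such that every vertex of $A$ is adjacent to every vertex of $B$. It is ordered by inclusion in both coordinates and has the involution $(A,B) \mapsto (B,A)$. The graph $G$ is {\em strongly topologically $t$-chromatic}~\cite{ST} if there is a continuous map from the sphere $\mathbb{S}^{t-2}$ to $\Hom(K_2,G)$ that carries the antipodal involution to this one.

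We use the following coincidence theorem, which comes from work of \v{S}\v{c}epin, Izydorek, and Jaworowski. See~\cite[Section~3]{STV} for the statement and its history.

\begin{theorem}[see~\cite{STV}]\label{thm:coincidence}
For $d \geq 1$, every continuous map from $\mathbb{S}^d$ to a finite simplicial complex of dimension at most $\lfloor d/2 \rfloor$ takes the same value at some two antipodal points.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Consider an orthogonal representation of $G$ with locality $\ell$, and for a vertex set $A$ let $L_A$ be the span of its vectors. If $(A,B) \in \Hom(K_2,G)$, then $A$ lies in the neighborhood of a vertex whose vector is outside $L_A$, so $1 \leq \dim L_A \leq \ell-1$. Thus $(A,B) \mapsto L_A$ is an order-preserving map to a finite poset whose order complex has dimension at most $\ell-2$.

In a simplex $(A_0,B_0)<\cdots<(A_r,B_r)$, every $L_{A_i}$ is orthogonal to every $L_{B_j}$, and so differs from it. Hence a simplex and its image under the involution are mapped to disjoint simplices. Composing with the map from $\mathbb{S}^{t-2}$, we obtain a map that takes distinct values at every two antipodal points. By Theorem~\ref{thm:coincidence}, $\ell-2 \geq \lfloor (t-2)/2 \rfloor+1$, that is, $\ell \geq \lfloor t/2 \rfloor+2$.
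\end{proof}

\end{document}
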